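\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rk}{Remark}

\begin{document}
\title{\bf A short proof of the exit asymptotics for iterated Brownian motion in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Ba\~nuelos and DeBlassie found the exact behavior at infinity of the
density of the distance at which iterated Brownian motion leaves a cone. We give
a short proof of their theorem, constants included. The exit time and exit
radius of ordinary Brownian motion are first expressed through the last passage
times of a linear Brownian motion with drift. The theorem then follows by
dominated convergence. The proof needs no smoothness of the cone.}
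\end{abstract}

\section{Introduction}

Iterated Brownian motion (IBM) is obtained by moving back and forth along one
Brownian path as directed by another. In the form introduced by Burdzy (1993),
one takes three independent Brownian motions: $X^+$ and $X^-$ in $\mathbb R^n$,
starting from $z$, and $Y$ in $\mathbb R$, starting from $0$. One then sets
\[
Z_t=\begin{cases}X^+(Y_t),&Y_t\ge0,\\ X^-(-Y_t),&Y_t<0.\end{cases}
\]
This process is not Markovian. Burdzy and Khoshnevisan (1998) related it to
diffusion along a crack, and DeBlassie (2004) estimated its exit times from
bounded domains and from cones. Our subject is the place where it leaves a cone.

Let $n\ge2$, let $D$ be a connected open subset of the unit sphere $S^{n-1}$,
and let $C=\{r\eta\colon r>0,\ \eta\in D\}$. Denote by
$\lambda_1<\lambda_2\le\cdots$ the Dirichlet eigenvalues of $-\Delta_{S^{n-1}}$
in $D$. Let $m_1>0,m_2,\dots$ be corresponding eigenfunctions, orthonormal for
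surface measure $\mu$. We assume only that $\lambda_1>0$. The starting point
$z=\rho\theta$, with $\rho>0$ and $\theta\in D$, is fixed throughout. Put
\begin{equation}\label{notation}
\nu=\frac n2-1,\quad a=\sqrt{\lambda_1+\nu^2},\quad p=a-\nu,\quad
M=\int_D m_1\,d\mu,\quad N=\lambda_1M.
\end{equation}
We write $f\sim g$ when $f/g\to1$. Let $\tau$ be the exit time from $C$ of a
Brownian motion $B$ started at $z$. DeBlassie (1987), and under weaker hypotheses
Ba\~nuelos and Smits (1997), showed that as $t\to\infty$,
\begin{equation}\label{tail}
P_z(\tau>t)\sim c(z)\,t^{-p/2},\qquad
c(z)=\Big(\frac{\rho^2}2\Big)^{p/2}
\frac{\Gamma(\frac{p+n}2)}{\Gamma(p+\frac n2)}\,M\,m_1(\theta).
\end{equation}
We will not assume \eqref{tail}, since it falls out of the argument below.

Let $\tau_Z$ be the exit time of $Z$ from $C$. For $\partial D$ of class
$C^{2,\alpha}$, the following is the main theorem of Ba\~nuelos and DeBlassie
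(2004).

\begin{thm}\label{main}
The random variable $|Z(\tau_Z)|$ has a continuous density on $(0,\infty)$, and
as $r\to\infty$,
\[
\frac d{dr}P_z(|Z(\tau_Z)|\le r)\sim A(z,p)\begin{cases}
r^{-2p-1},&p<2,\\ r^{-5}\ln r,&p=2,\\ r^{-p-3},&p>2.\end{cases}
\]
The constant is
\[
A(z,p)=\begin{cases}
\displaystyle\rho^{2p}m_1^2(\theta)\,
\frac{\Gamma(\frac{p+n}2)\Gamma(\frac{3p+n}2-1)}{\Gamma(p+\frac n2)^2}\,MN
\int_0^\infty\frac{w^{-p/2}}{(1+w)^2}\,dw,&p<2,\\[3ex]
2(1+\frac n2)^{-1}\rho^4m_1^2(\theta)\,MN,&p=2,\\[1.5ex]
2\rho^p\,m_1(\theta)\,N\,E_z(\tau),&p>2.
\end{cases}
\]
\end{thm}

Integration in $r$ gives the tail and the moments.

\begin{cor}\label{moments}
a) As $r\to\infty$,
\[
P_z(|Z(\tau_Z)|>r)\sim A(z,p)\begin{cases}
r^{-2p}/(2p),&p<2,\\ (r^{-4}\ln r)/4,&p=2,\\ r^{-p-2}/(p+2),&p>2.\end{cases}
\]
b) For $b>0$, $E_z|Z(\tau_Z)|^b$ is finite if and only if $b<p+\min(p,2)$.
\end{cor}

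\begin{rk}
These are the constants of Ba\~nuelos and DeBlassie (2004), whose $p_1$ is our
$p$. (All references are to the arXiv version.) Indeed, if $\partial D$ is
$C^{2,\alpha}$, Green's formula gives
\[
N=-\int_D\Delta_{S^{n-1}}m_1\,d\mu
=\int_{\partial D}\frac{\partial m_1}{\partial n_\eta}\,dS(\eta),
\]
where $n_\eta$ is the inward normal and $r^{n-2}\,dS\,dr$ is surface measure on
$\partial C$. In their formula (1.7), $dS$ is written
$\sin\varphi(\eta)\mu(d\eta)$. We have corrected two misprints in their
statement. The integral of $m_1$ is over $D$ rather than $\partial D$, and the
exponent of $1+w$ is $-2$, as in their Lemma 3.1.
\end{rk}

Everything will be read off from one formula for ordinary Brownian motion. Let
$\xi$ be a linear Brownian motion with drift $a$, started at $0$, and define
\begin{equation}\label{LU}
L_r=\sup\{s\ge0\colon \rho e^{\xi_s}\le r\},\qquad
U_r=\int_0^{L_r}e^{-2\xi_s}\,ds\qquad(r>0),
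\end{equation}
with $\sup\emptyset=0$. Both are finite because $\xi_s\to\infty$.

\begin{thm}\label{joint}
The time $\tau$ is almost surely finite. There is a bounded continuous function
$k\colon[0,\infty)\to[0,\infty)$, with
\[
\lim_{s\to\infty}k(s)=\kappa:=\tfrac12Nm_1(\theta),
\]
such that for every Borel function $F\ge0$,
\begin{equation}\label{key}
E_z\,F(|B_\tau|,\tau)=\frac{\rho^p}a\int_0^\infty
E\big[k(L_r)\,F(r,r^2U_r)\big]\,\frac{dr}{r^{p+1}}.
\end{equation}
Moreover, each fixed $r>0$ is almost surely a continuity point of $L$.
\end{thm}

The advantage of \eqref{key} is that all values of $r$ are represented on a
single path, along which $L_r$ and $U_r$ increase with $r$. Limits can therefore
be taken under the expectation. The first examples are the following.

\begin{cor}\label{BM}
a) As $r\to\infty$,
$\dfrac d{dr}P_z(|B_\tau|\le r)\sim\dfrac{\kappa\rho^p}a\,r^{-p-1}$.

b) The asymptotic formula \eqref{tail} holds.
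\end{cor}

Part a) agrees with the leading term of Theorem 1.4 in Ba\~nuelos and DeBlassie
(2004). The constant printed in their Corollary 1.5 has an extra factor $2^a$.

The only earlier proof of Theorem \ref{main} that we know of is the original
one. It has two long parts. The first identifies the law of $(B_\tau,\tau)$ with
a normal derivative of the heat kernel of $C$, by means of the Martin
representation and estimates of the Green function near the vertex and at
infinity. The second inserts the Bessel series of Ba\~nuelos and Smits (1997),
differentiates it at the boundary using Schauder estimates and Weyl's law, and
bounds the resulting double integrals uniformly in the index, separately for
each range of $p$. Neither part is needed here. The modulus of the exit place
depends on the angular motion only through the \emph{time} at which that motion
leaves $D$, so no boundary derivative arises. One dominated convergence argument
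then serves for all $p$. Beyond textbook properties of linear Brownian motion,
we use the skew product, Dufresne's identity, and basic facts about the heat
equation in $D$. Each is stated where it is used.

Several of the ideas have earlier sources. The gambler's ruin identity
\eqref{ruin} and the integral \eqref{gint} come from Section 3 of Ba\~nuelos and
DeBlassie (2004), and are proved again here. The skew product underlies the work
of Ba\~nuelos and Smits (1997). Vakeroudis and Yor (2013), in the plane, and
Palmowski and Wang (2016) use it to study $\tau$ through exponential
functionals. The latter paper is the closest to ours in method. It obtains
\eqref{tail}, also without boundary regularity, by applying a tail theorem for
exponential functionals to the terms of an eigenfunction series. It does not
treat the exit place. Time reversal and change of drift are standard devices for
such functionals; see Yor (2001). Lemma \ref{last} is an integrated form of the
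classical last exit formula for transient diffusions; see Getoor (1979) and
Pitman and Yor (1981). Our contribution is to combine these into \eqref{key} and
to deduce Theorem \ref{main} from it.

Section 2 collects the limits we need and derives Corollary \ref{BM} from
Theorem \ref{joint}. Section 3 contains the proof of Theorem \ref{main}.
Theorem \ref{joint} is proved in Section 4, which uses nothing from Sections 2
and 3.

\section{Auxiliary Results; Proof of Corollary \ref{BM}}

The Gamma factors in our formulas all come from the following result of Dufresne
(1990).

\medskip
\noindent{\bf Dufresne's Identity.} {\em If $\xi$ is a linear Brownian motion
with drift $a>0$, started at $0$, and $U=\int_0^\infty e^{-2\xi_s}\,ds$, then
$1/(2U)$ has density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,\infty)$.}
\medskip

\noindent In particular $0<U<\infty$ almost surely, and
\begin{equation}\label{duf}
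E\,U^b=2^{-b}\,\frac{\Gamma(a-b)}{\Gamma(a)},\qquad b<a.
\end{equation}

\begin{lem}\label{limits}
Almost surely, $k(L_r)\to\kappa$ and $U_r\uparrow U$ as $r\to\infty$. Also,
$E[1/U_{e\rho}]<\infty$.
\end{lem}

\begin{proof}
The limits hold because $L_r\uparrow\infty$. Let $\sigma$ be the first time
$\xi$ hits $1$. Then $\sigma\le L_{e\rho}$ and $\xi\le1$ on $[0,\sigma]$, so
$U_{e\rho}\ge e^{-2}\sigma$. The density of $\sigma$ is
$(2\pi s^3)^{-1/2}e^{-(1-as)^2/(2s)}$, so $E[1/\sigma]<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BM}]
By Theorem \ref{joint} and bounded convergence, $|B_\tau|$ has the continuous
density $a^{-1}\rho^pr^{-p-1}E\,k(L_r)$. Part a) follows from Lemma
\ref{limits}.

For part b), take $F(r,u)=\mathbf 1\{u>t\}$ in \eqref{key} and substitute
$r=y\sqrt t$:
\[
t^{p/2}P_z(\tau>t)=\frac{\rho^p}a\,E\int_0^\infty
k(L_{y\sqrt t})\,\mathbf 1\{y^2U_{y\sqrt t}>1\}\,\frac{dy}{y^{p+1}}.
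\]
As $t\to\infty$ the indicator increases to $\mathbf 1\{y^2U>1\}$. Since $p/2<a$,
\[
E\int_0^\infty\mathbf 1\{y^2U>1\}\,\frac{dy}{y^{p+1}}
=\frac1p\,E\,U^{p/2}<\infty.
\]
Dominated convergence and \eqref{duf} now give
\[
\lim_{t\to\infty}t^{p/2}P_z(\tau>t)
=\Big(\frac{\rho^2}2\Big)^{p/2}\,\frac\kappa p\,
\frac{\Gamma(a-\frac p2)}{\Gamma(a+1)}.
\]
This equals $c(z)$. Indeed, $\lambda_1=p(2a-p)$ gives
$\kappa/p=(a-\frac p2)Mm_1(\theta)$, and $a+1=p+\frac n2$.
\end{proof}

The passage from $B$ to $Z$ will involve the weight
\[
g(u)=E_z\Big[\frac\tau{\tau+u}\Big],\qquad u\ge0.
\]
It is continuous and takes values in $(0,1]$. Since
$(\tau+u)/(\tau+uv)\le1+1/v$,
\begin{equation}\label{gbound}
g(uv)\le(1+1/v)\,g(u),\qquad u,v>0.
\end{equation}

\begin{lem}\label{weight}
As $u\to\infty$,
\[
g(u)\sim\begin{cases}
c(z)\,u^{-p/2}\int_0^\infty w^{-p/2}(1+w)^{-2}\,dw,&p<2,\\[.5ex]
c(z)\,u^{-1}\ln u,&p=2,\\[.5ex]
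E_z(\tau)\,u^{-1},&p>2.
\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{tail} there is a $K$ with $P_z(\tau>t)\le Kt^{-p/2}$ for all $t>0$.
If $p>2$, then $E_z(\tau)<\infty$, and $ug(u)\uparrow E_z(\tau)$ by monotone
convergence. For the other cases, Fubini's theorem gives
\begin{equation}\label{gint}
g(u)=E_z\int_0^{\tau/u}\frac{dw}{(1+w)^2}
=\int_0^\infty\frac{P_z(\tau>uw)}{(1+w)^2}\,dw.
\end{equation}
If $p<2$, multiply by $u^{p/2}$ and use \eqref{tail}, with
$Kw^{-p/2}(1+w)^{-2}$ as dominating function. If $p=2$, then
\[
\Big|\,ug(u)-u\int_0^1P_z(\tau>uw)\,dw\,\Big|
\le K\int_0^\infty\big|(1+w)^{-2}-\mathbf 1\{w<1\}\big|\,\frac{dw}w .
\]
The right side is finite and does not depend on $u$. By \eqref{tail}, the
subtracted term is $\int_0^uP_z(\tau>t)\,dt\sim c(z)\ln u$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\tau^\pm$ denote the exit times of $X^\pm$ from $C$. The process $Z$ leaves
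$C$ exactly when $Y$ leaves $(-\tau^-,\tau^+)$. Given $X^+$ and $X^-$, this
happens at the right endpoint with probability $\tau^-/(\tau^-+\tau^+)$, and
then $Z(\tau_Z)=X^+(\tau^+)$. The left endpoint is symmetric. Since $\tau^-$ is
independent of $X^+$, we get for Borel $\phi\ge0$
\begin{equation}\label{ruin}
E_z\,\phi(|Z(\tau_Z)|)
=2E_z\Big[\phi(|X^+(\tau^+)|)\,\frac{\tau^-}{\tau^-+\tau^+}\Big]
=2E_z\big[\phi(|B_\tau|)\,g(\tau)\big].
\end{equation}
By \eqref{key}, $|Z(\tau_Z)|$ therefore has the density
\begin{equation}\label{density}
f(r)=\frac{2\rho^p}a\,r^{-p-1}\,E\big[k(L_r)\,g(r^2U_r)\big].
\end{equation}
The functions $k$ and $g$ are bounded and continuous, and $L_r$, hence also
$U_r$, is almost surely continuous at each fixed $r$. So $f$ is continuous, and
it is the derivative of $P_z(|Z(\tau_Z)|\le r)$ at every $r>0$.

Put $\beta=\min(p/2,1)$. By Lemmas \ref{limits} and \ref{weight}, almost surely
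\[
k(L_r)\,\frac{g(r^2U_r)}{g(r^2)}\longrightarrow\kappa\,U^{-\beta}
\qquad\text{as }r\to\infty.
\]
For $r\ge e\rho$, \eqref{gbound} bounds the left side by
$\|k\|_\infty(1+1/U_{e\rho})$, which is integrable by Lemma \ref{limits}.
Dominated convergence in \eqref{density}, together with \eqref{duf}, yields
\begin{equation}\label{unified}
f(r)\sim\rho^p\,m_1(\theta)\,N\,
\frac{2^\beta\,\Gamma(a+\beta)}{\Gamma(a+1)}\;r^{-p-1}g(r^2).
\end{equation}

It remains to insert Lemma \ref{weight} with $u=r^2$. For $p\ge2$ we have
$\beta=1$, so the fraction in \eqref{unified} equals $2$. This settles the case
$p>2$. For $p=2$, use
\[
g(r^2)\sim2c(z)\,r^{-2}\ln r
=\rho^2\big(1+\tfrac n2\big)^{-1}Mm_1(\theta)\,r^{-2}\ln r.
\]
For $p<2$, use $a+\beta=\frac{3p+n}2-1$ and $a+1=p+\frac n2$, and note that
$2^\beta$ cancels the factor $2^{-p/2}$ in $c(z)$. In each case we obtain the
stated rate and the stated constant $A(z,p)$. \hfill$\square$

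\section{Proof of Theorem \ref{joint}}

We use polar coordinates for Brownian motion in the following classical form.
See It\^o and McKean (1965), Section 7.15, and, for the radial part, Lamperti
(1972).

\medskip
\noindent{\bf Skew Product.} {\em Let $\zeta$ be a linear Brownian motion with
drift $\nu$, started at $0$. Let $\Theta$ be an independent Brownian motion on
$S^{n-1}$, with generator $\frac12\Delta_{S^{n-1}}$, started at $\theta$. Then
$\int_0^\infty e^{2\zeta_u}du=\infty$ almost surely, and
\begin{equation}\label{skew}
B\Big(\rho^2\int_0^se^{2\zeta_u}\,du\Big)=\rho\,e^{\zeta_s}\,\Theta_s,
\qquad s\ge0,
\end{equation}
defines a Brownian motion $B$ in $\mathbb R^n$ started at $\rho\theta$.}
\medskip

Let $T$ be the exit time of $\Theta$ from $D$. We need one lemma about the
angular motion and one about the radial motion. We state both, deduce the
theorem, and then prove them.

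\begin{lem}\label{angle}
The time $T$ is almost surely finite and has density $k(s)e^{-\lambda_1s/2}$,
where $k\ge0$ is continuous on $[0,\infty)$, $k(0)=0$, and $k(s)\to\kappa$ as
$s\to\infty$. In particular, $k$ is bounded.
\end{lem}

\begin{lem}\label{last}
a) Let $H\ge0$ be predictable for the natural filtration $(\mathcal F_s)$ of
$\xi$, with $H_0=0$. Then
\[
E\int_0^\infty H_s\,ds=\frac1a\int_0^\infty E[H_{L_r}]\,\frac{dr}r.
\]
b) Each fixed $r>0$ is almost surely a continuity point of $L$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{joint}]
By \eqref{skew}, $|B_\tau|=\rho e^{\zeta_T}$ and
$\tau=\rho^2\int_0^Te^{2\zeta_u}du<\infty$. Since $T$ is independent of $\zeta$,
\begin{equation}\label{mix}
E_z\,F(|B_\tau|,\tau)=\int_0^\infty k(s)\,e^{-\lambda_1s/2}\,
E\,F\Big(\rho e^{\zeta_s},\ \rho^2\int_0^se^{2\zeta_u}du\Big)\,ds.
\end{equation}
Fix $s$ and reverse time by setting $\hat\zeta_u=\zeta_s-\zeta_{s-u}$ for
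$0\le u\le s$. Then $\hat\zeta$ is again a Brownian motion with drift $\nu$, and
\[
\zeta_s=\hat\zeta_s,\qquad
\int_0^se^{2\zeta_u}\,du=e^{2\hat\zeta_s}\int_0^se^{-2\hat\zeta_u}\,du.
\]
By the Cameron--Martin formula, the law of $\hat\zeta$ has density
\[
e^{(\nu-a)\xi_s+(a^2-\nu^2)s/2}=e^{-p\xi_s}\,e^{\lambda_1s/2}
\]
with respect to the law of $(\xi_u)_{u\le s}$. The last factor cancels
$e^{-\lambda_1s/2}$ in \eqref{mix}. Hence
$E_z\,F(|B_\tau|,\tau)=E\int_0^\infty H_s\,ds$, where
\[
H_s=k(s)\,e^{-p\xi_s}\,
F\Big(\rho e^{\xi_s},\ \rho^2e^{2\xi_s}\int_0^se^{-2\xi_u}\,du\Big).
\]
As a Borel function of continuous adapted processes, $H$ is predictable, and
$H_0=0$ because $k(0)=0$. If $L_r>0$, then $\rho\exp(\xi_{L_r})=r$ by continuity
of $\xi$, so
\[
H_{L_r}=(\rho/r)^p\,k(L_r)\,F(r,r^2U_r).
\]
If $L_r=0$, both sides vanish. Lemma \ref{last} now gives \eqref{key} and the
last assertion of the theorem.
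\end{proof}

\begin{proof}[Proof of Lemma \ref{angle}]
We use two standard facts, neither of which requires any regularity of
$\partial D$.
\begin{enumerate}
\item[(i)] The process $\Theta$ killed at $T$ has transition density
\[
h(s,\eta,\eta')=\sum_je^{-\lambda_js/2}m_j(\eta)m_j(\eta'),
\]
with uniform convergence on $D\times D$ for each $s>0$ (Davies (1989), Theorem
2.1.4). Its integral over $\eta'\in D$ is a smooth solution of
$\partial_sv=\frac12\Delta_{S^{n-1}}v$ on $(0,\infty)\times D$.
\item[(ii)] A continuous function that solves this equation in the sense of
distributions on $\mathbb R\times D$ is smooth there.
\end{enumerate}
For both smoothness statements see Grigor'yan (2009), Chapter 7.

By (i), $P_\theta(T>s)=\sum_jc_je^{-\lambda_js/2}$, where
$c_j=m_j(\theta)\int_Dm_j\,d\mu$. The inequalities of Cauchy--Schwarz and Bessel
show that
\[
\sum_j|c_j|\,e^{-\lambda_js/2}\le h(2s,\theta,\theta)^{1/2}\mu(D)^{1/2}<\infty
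\qquad\text{for every }s>0.
\]
So the series tends to $0$ as $s\to\infty$, and it may be differentiated term by
term on $(0,\infty)$. As $T>0$, it follows that $T$ is finite and has density
$k(s)e^{-\lambda_1s/2}$, where
\[
k(s)=\frac12\sum_j\lambda_jc_j\,e^{-(\lambda_j-\lambda_1)s/2},\qquad s>0.
\]
This series also converges absolutely for every $s>0$. By dominated convergence,
$k$ is continuous on $(0,\infty)$ and tends to $\frac12\lambda_1c_1=\kappa$ at
infinity.

To treat $s=0$, put $v(s,\eta)=P_\eta(T\le s)$ on $\mathbb R\times D$. This
function vanishes for $s\le0$ and solves the heat equation for $s>0$. As
$s\downarrow0$ it decreases to $0$, locally uniformly in $\eta$ by Dini's
theorem. Thus $v$ is continuous, and integration by parts against a test
function leaves no boundary term at $s=0$. By (ii), $v$ is smooth on
$\mathbb R\times D$. Therefore
$k(s)=e^{\lambda_1s/2}\partial_sv(s,\theta)\to0$ as $s\downarrow0$.
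\end{proof}

\begin{proof}[Proof of Lemma \ref{last}]
Let $J_s=\inf_{u\ge s}\xi_u$. This process is continuous and nondecreasing, and
it tends to infinity. Since the infimum is attained,
\begin{equation}\label{inverse}
L_r=\sup\{s\ge0\colon J_s\le\ln(r/\rho)\}.
\end{equation}
The difference $J_s-\xi_s$ is independent of $\mathcal F_s$ and has the law of
$J_0$. It is integrable, because $-J_0$ is exponential with rate $2a$.

a) It follows that for $0\le s<t$,
\[
E[J_t-J_s\mid\mathcal F_s]=E[\xi_t-\xi_s\mid\mathcal F_s]=a(t-s).
\]
In other words, the identity
\[
a\,E\int_0^\infty H_u\,du=E\int_0^\infty H_u\,dJ_u
\]
holds, with both sides finite, when $H$ is the indicator of $(s,t]\times G$ and
$G\in\mathcal F_s$. These sets form a $\pi$-system generating the predictable
$\sigma$-field on $(0,\infty)\times\Omega$. So the identity holds for every
predictable $H\ge0$. By \eqref{inverse}, the pathwise change of variable
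$r=\rho e^{J_u}$ gives
\[
\int_0^\infty H_u\,dJ_u=\int_{\rho e^{J_0}}^\infty H_{L_r}\,\frac{dr}r.
\]
The lower limit may be replaced by $0$, since $H_{L_r}=H_0=0$ for
$r<\rho e^{J_0}$. Taking expectations proves a).

b) By \eqref{inverse}, the jump of $L$ at $r$ is the Lebesgue measure of
$\{s\colon J_s=\ln(r/\rho)\}$. For $s>0$, $J_s$ is the sum of the Gaussian
variable $\xi_s$ and an independent variable, so its law has no atoms. By
Fubini's theorem the jump has expectation zero.
\end{proof}

\end{document}
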